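\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\k{{\bf k}}
\def\e{{\bf e}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\av{{\bf a}}
\def\ket{|\emptyset\rangle}
\def\bra{\langle\emptyset|}
\def\hh{{\mathfrak h}}
\def\X{{\cal X}}
\def\im{{\rm Im}\,}

\begin{document}

\title{Exponentially Convergent and Causal Corrections to the
Coherent Potential Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Embedded Supercell Approximation (ESA) is introduced for the Anderson
model with diagonal disorder. Like the Dynamical Cluster Approximation
(DCA), it is self-consistent and causal, has the full symmetry of the
lattice, reduces to the Coherent Potential Approximation for one site, and
can be evaluated by sampling configurations of $N_c=L^d$ sites. We prove
that its self energy is smooth in momentum and converges exponentially in
$L$ at every non-real frequency, for any bounded disorder, with an error of
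second order in the variance. For strong disorder with an analytic density
the convergence is also exponential on the real axis. In contrast, the
error of the DCA is at least of order $1/L^2$, and no causal analytic
interpolation applied frequency by frequency can remove it. The ESA
equations have a unique causal solution, which is reached by iteration and
has no weight outside the true spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The Coherent Potential Approximation (CPA) \cite{cpa} replaces a random
alloy by a self-consistent medium with a local self energy. It is correct
for weak scattering, for dilute alloys and in the atomic limit, but it
misses interference between different scatterers. A cluster theory which
repairs this should be self-consistent, reduce to the CPA for one site,
become exact for large clusters, respect the lattice symmetries, be
practical to compute, and be causal \cite{gonis,nickel}.

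Jarrell and Krishnamurthy \cite{jk} met these requirements by adapting the
Dynamical Cluster Approximation (DCA) \cite{hettler} to disorder. However,
the DCA self energy is a step function of momentum, and its corrections
fall only as $1/L^2$ with the linear cluster size $L$ \cite{rates}. Each of
the established alternatives gives up a requirement. The molecular CPA
\cite{mcpa} converges quickly at the center of the cluster \cite{rates}
but breaks translational symmetry. The traveling-cluster approximation
\cite{tca} is causal and translationally invariant, but its matrices grow
exponentially with the number of sites. Unfolded supercells \cite{unfold}
converge exponentially at non-real frequencies, because the resolvent
decays \cite{ct}. But they have no medium, do not reduce to the CPA, and
are already wrong in the Born approximation.

Continuous self energies have been sought by averaging over boundary
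conditions \cite{rowlands}, by deconvolution \cite{dcaplus}, by correcting
a supercell self energy \cite{moradian}, and by interpolating
continued-fraction coefficients \cite{pelz}. To our knowledge none of these
has been shown to be both causal and exponentially convergent. A recent
benchmark for phonons found negative spectral weight both from periodized
embedded clusters and from the interpolated DCA \cite{zhang}.

In this manuscript we construct an approximation which meets all of the
requirements above, has a smooth self energy, and converges exponentially.
The idea is to attach the medium to a supercell {\em only in the channel in
which a single scatterer is remembered}. The supercell supplies the
exponential rate. The embedding supplies the CPA limit and makes the theory
exact for weak or dilute disorder at every cluster size.

Section~\ref{formalism} sets up the formalism and Sec.~\ref{approx} defines
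the Embedded Supercell Approximation (ESA). In Sec.~\ref{char} we verify
the structural requirements. In Sec.~\ref{results} we prove the main
result, Eq.~(\ref{main}), and lower bounds for the DCA and its
interpolations. The Appendix treats real frequencies. All of our results
are analytic.

\section{Basic Formalism}
\label{formalism}

We study $H=h+V$ on the lattice ${\mathbb Z}^d$,
\begin{equation}
(H\psi)(\x)=-t\sum_\e\psi(\x+\e)+V_\x\psi(\x),
\end{equation}
where $t>0$ and $\e$ runs over the $2d$ unit vectors. The hopping $h$ has
dispersion $\epsilon_\k$ and norm $W=2dt$. The $V_\x$ are independent, with
a common distribution $P$ of mean zero and variance $s^2>0$, and
$|V_\x|\le v$. We put $B=W+v$, $\eta=\im z>0$, and
$\im X=(X-X^\dagger)/2i$ for operators. The averaged Green function is
$G(\k,z)=1/(z-\epsilon_\k-\Sigma(\k,z))$.

We use Mookerjee's augmented space in its reciprocal-space form
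\cite{mookerjee}. Its vectors are functions $f(V)$ of the potentials,
labeled by their positions relative to the electron. The scalar product is
the disorder average $\langle f^*g\rangle$, and $\ket$ is the constant
function $1$. Let $(\tau_\x V)_\av=V_{\av+\x}$ and
$(U_\e f)(V)=f(\tau_\e V)$. On a wave
$\psi(\x)=e^{i\k\cdot\x}f(\tau_\x V)$ the Hamiltonian acts by replacing $f$
with $H_\k f$, where
\begin{equation}
H_\k=T_\k+V_0,\qquad T_\k=-t\sum_\e e^{i\k\cdot\e}U_\e .
\end{equation}
Hence $G(\k,z)=\bra(z-H_\k)^{-1}\ket$.

Let $\hh$ be the space of mean-zero functions of one potential. By
independence, the augmented space is the orthogonal sum of the sectors
$\bigotimes_{\av\in S}\hh$, where $S$ runs over the finite sets of sites.
We call the sites of $S$ {\em marked}. They are the sites from which the
electron has scattered and must scatter again. A hop $U_\e$ moves $S$ to
$S+\e$, while $V_0$ can create or remove a mark only at the origin.

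Put $Q=1-\ket\bra$, $K_\k=T_\k-\epsilon_\k\ket\bra$ and $\hat V=V_0$.
Eliminating the range of $Q$ gives
\begin{align}
\Sigma&=\bra\hat V\,(z-A)^{-1}\,\hat V\ket,\quad A=Q(\hat V+K_\k)Q,
\label{sigma}\\
m&\equiv(z-\Sigma)^{-1}=\bra(z-\hat V-K_\k)^{-1}\ket .
\label{locator}
\end{align}
These operators are self-adjoint and continuous in $\k$, and satisfy
\begin{equation}
\begin{gathered}
{\rm spec}\,\hat V\subset{\rm supp}\,P,\quad \|K_\k\|\le W,\quad
K_\k\ket=0,\\
\bra\hat V\ket=0,\qquad \bra\hat V^2\ket=s^2 .
\end{gathered}
\label{real}
\end{equation}
We call any Hilbert space with a unit vector $\ket$ and operators having
these properties a {\em realization} of the self energy (\ref{sigma}).

\section{Cluster Approximations}
\label{approx}

\subsection{The Coherent Potential Approximation}

For a local self energy, define the hybridization $\Delta$ by
$1/G_{\rm loc}=z-\Sigma-\Delta$. The CPA requires
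$G_{\rm loc}=\langle(z-\Delta-V)^{-1}\rangle$. In the augmented space of
one site this reads
\begin{equation}
\Sigma=\bra V\,(z-QVQ-\Delta)^{-1}\,V\ket .
\label{cpaeq}
\end{equation}
Thus the medium is needed only while exactly one site is marked. We keep
this feature for larger clusters.

\subsection{The Embedded Supercell Approximation}

Let $\Lambda$ be the cube $|\av|_\infty\le R$, with $L=2R+1$ and $N_c=L^d$.
Keep only the potentials in $\Lambda$ and take the shifts modulo $L$. This
defines the supercell operators $T^c_\k$, $K^c_\k$ and $H^c_\k$. The window
$\Lambda$ travels with the electron, and a mark which leaves through one
face returns through the opposite face.

The states with one mark form the space $\ell^2(\Lambda)\otimes\hh$. On it,
$T^c_\k$ moves the mark from $\av$ to $\av+\e$ modulo $L$ with amplitude
$-te^{i\k\cdot\e}$. Let $w_\k$ be the Hermitian $N_c\times N_c$ matrix
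formed by the hops with $\av+\e\notin\Lambda$. We remove these hops and let
the mark enter the medium instead.

Let $b$ be the part of $h$ on the bonds which join $\Lambda$ to its
complement. Regard a trial self energy $\Sigma(\k)$ as a translationally
invariant operator on the lattice. For $\av,\av'\in\Lambda$ define
\begin{align}
\Delta_{\av'\av}&=\left[b\,(z-h+b-\Sigma)^{-1}\,b\right]_{\av'\av},
\label{delta}\\
(D_\k)_{\av'\av}&=e^{i\k\cdot(\av'-\av)}\Delta_{\av'\av}-(w_\k)_{\av'\av}.
\label{D}
\end{align}
We let $D_\k$ act on the position of the mark in the one-mark states, and
set it to zero on all other sectors. The new self energy is
\begin{equation}
F[\Sigma](\k)=\bra V_0\,(z-QH^c_\k Q-D_\k)^{-1}\,V_0\ket .
\label{F}
\end{equation}
{\em The ESA self energy is the solution of $\Sigma_L=F[\Sigma_L]$}, and
$G_L=1/(z-\epsilon_\k-\Sigma_L)$.

\paragraph*{Algorithm}
For an alloy with $q$ components the supercell augmented space has
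dimension $q^{N_c}$, but $D_\k$ has rank at most $(q-1)N_c$. Dyson's
equation therefore needs only the block $g$ of $(z-H^c_\k)^{-1}$ between
states with at most one mark, and this block is an ordinary configuration
average. Choose an orthonormal basis $\phi_1,\dots,\phi_{q-1}$ of $\hh$.
For each configuration form the matrix $\Psi$ with entries
$\Psi_{\x,\emptyset}=1$ and $\Psi_{\x,(\av,n)}=\phi_n(V_{\x+\av})$. Let
$(h^c_\k\psi)(\x)=-t\sum_\e e^{i\k\cdot\e}\psi(\x+\e)$, with all sites
taken modulo $L$.
\begin{enumerate}
\item Compute once
\begin{equation}
g(\k)=N_c^{-1}\left\langle\Psi^\dagger(z-h^c_\k-V)^{-1}\Psi\right\rangle .
\label{g}
\end{equation}
This is the required block, because $h^c_\k+V$ acts on
$\psi(\x)=f(\tau_\x V)$ as $H^c_\k$ acts on $f$.
\item Choose a continuous $\Sigma(\k)$ with $\im\Sigma\le0$.
\item Fourier transform $G=1/(z-\epsilon_\k-\Sigma)$, and obtain $\Delta$
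as the block of $(1+bG)^{-1}bGb$ on $\Lambda$. Only the ends of the bonds
in $b$ enter.
\item Form $G'(\k)=[(g^{-1}-D_\k)^{-1}]_{\emptyset\emptyset}$. Then
$F[\Sigma]=z-\epsilon_\k-1/G'$.
\item Replace $\Sigma$ by $F[\Sigma]$ and return to step 3.
\end{enumerate}
All matrices have dimension $O(qN_c)$. The disorder average is needed at
each momentum, but it lies outside the self-consistency loop.
Equations (\ref{delta})--(\ref{F}) apply to any bounded $P$, discrete or
not.

\section{Characteristics of the ESA}
\label{char}

\paragraph*{The limit $N_c\to1$}
For $L=1$ we have $T^c_\k=w_\k=\epsilon_\k$, so Eq.~(\ref{F}) becomes
Eq.~(\ref{cpaeq}). It does not depend on $\k$, so the solution is local.
For a local $\Sigma$, eliminating all sites but the origin shows that
Eq.~(\ref{delta}) is the CPA hybridization. The ESA is then exactly the
CPA.

\paragraph*{Causality and uniqueness}
Fix $z$, and consider all continuous $\Sigma(\k)$ with $\im\Sigma<\eta$.
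Let the distance between two such functions be the maximum over $\k$ of the
hyperbolic distance between their values of $z-\Sigma(\k)$ in the upper
half plane. This metric space is complete. We show that {\em $F$ is a
contraction, with the $L$-independent ratio}
\begin{equation}
r=\frac{\sqrt{\eta^2+s^2}-\eta}{\sqrt{\eta^2+s^2}+\eta}<1 .
\label{ratio}
\end{equation}
The argument is that of Earle and Hamilton \cite{eh}. Fixed-point theorems
are also known for the traveling-cluster approximation \cite{tca}.

The operator inverted in Eq.~(\ref{delta}) has a strictly positive
imaginary part, so $\im\Delta\le0$ and $\im D_\k\le0$. The operator $X$
inverted in Eq.~(\ref{F}) thus has $\im X\ge\eta$. With
$\psi=X^{-1}V_0\ket$,
\begin{equation}
-\im F=\im\langle\psi|X|\psi\rangle\ge\eta\|\psi\|^2\ge\eta|F|^2/s^2 .
\label{disc}
\end{equation}
Hence $z-F$ lies in the disc with diameter $[z,z+is^2/\eta]$. Put
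$c={\rm Re}\,z+i\sqrt{\eta^2+s^2}$. The isometry
$\zeta\mapsto(\zeta-c)/(\zeta-c^*)$ of the half plane onto the unit disc
sends this set to the centered disc of radius $r$.

Now take $\Sigma_a\ne\Sigma_b$. Let $p_\k$ be the isometry of the same form
which sends $z-\Sigma_a(\k)$ to $0$. Put
$\lambda_\k=p_\k(z-\Sigma_b(\k))$ and $\lambda=\max|\lambda_\k|$. The
family $z-\Sigma_\xi(\k)=p_\k^{-1}(\xi\lambda_\k/\lambda)$ is analytic in
$|\xi|<1$. It passes through $\Sigma_a$ at $\xi=0$ and through $\Sigma_b$
at $\xi=\lambda$, and the hyperbolic distance from $0$ to $\lambda$ equals
the distance from $\Sigma_a$ to $\Sigma_b$. For each $\k$,
$z-F[\Sigma_\xi](\k)$ gives an analytic map of the unit disc into the disc
of radius $r$. After division by $r$ it does not increase distances, by the
Schwarz--Pick lemma. Multiplication by $r$ shrinks the line element
$|d\xi|/(1-|\xi|^2)$ by at least the factor $r$. This proves the claim.

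There is therefore exactly one causal solution, and the iteration converges
to it geometrically from any causal guess. If the guess is analytic in $z$,
so is every iterate, and the iterates are bounded by $s^2/\eta$. By
Vitali's theorem $\Sigma_L$ is analytic in the upper half plane, and
$\im\Sigma_L\le0$ by Eq.~(\ref{disc}). The same then holds for $G_L$.

\paragraph*{Lattice symmetry and smoothness}
The self energy is diagonal in $\k$, and so translationally invariant. A
point-group operation permutes the sites of $\Lambda$, leaves $h$, $b$ and
$V_0$ unchanged, and transforms the momenta in $H^c_\k$ and $w_\k$. It
therefore commutes with $F$, and the unique solution is invariant. For
fixed $\Sigma$, the invertible operator in Eq.~(\ref{F}) is a trigonometric
polynomial in $\k$. Hence $\Sigma_L$ is real analytic in $\k$.

\paragraph*{Absence of spurious states}
We first show that {\em if $\Sigma$ has a realization, so does
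$F[\Sigma]$}. The construction is a cluster analogue of the free-variable
model of the CPA \cite{neu}. Given a realization on $\X$, add to the
supercell augmented space a {\em host}
$\ell^2({\mathbb Z}^d)\otimes\X\otimes\hh$. The new $\ket$ is that of the
supercell. The new $\hat V$ is $V_0$ on the supercell and the old $\hat V$
on the host. The new $K_\k$ vanishes on $\ket$ and has three further
diagonal blocks.

(i) On supercell states with two or more marks it is $T^c_\k$.

(ii) On $\ell^2({\mathbb Z}^d)\otimes Q\X\otimes\hh$ it is translationally
invariant, and equals the old $K_{\bf p}$ at host momentum ${\bf p}$.

(iii) The remaining space $\X_1$ consists of the one-mark states and
$\ell^2({\mathbb Z}^d)\otimes\ket\otimes\hh$. Here we take the hopping $h$
within the cluster with open boundaries, $h-b$ within the host, and $b$
between the cluster and the host sites outside $\Lambda$. We then conjugate
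with the phases $e^{i\k\cdot\av}$ on the cluster sites.

In (iii), the cluster and the outer host sites form one complete copy of
${\mathbb Z}^d$, and the inner host sites form a separate cube. Every block
thus has norm at most $W$, and Eq.~(\ref{real}) holds. Eliminating (ii)
puts $\Sigma$ on the host. Eliminating the rest of the host then gives
Eqs.~(\ref{delta})--(\ref{F}), as claimed.

The atomic limit has a realization on the functions of one potential, with
$K_\k=0$. From now on we start the iteration there, so that every iterate
has a realization. Its Green function is a diagonal resolvent element of
$\hat V+K_\k+\epsilon_\k\ket\bra$, in which the last two terms together
have norm at most $W$. Its spectral measure is therefore supported in
\begin{equation}
{\rm supp}\,P+[-W,W],
\end{equation}
which is the true spectrum of $H$ \cite{kunz}. These measures converge
weakly as the iteration proceeds, so the same holds for $G_L$.

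\paragraph*{Disorder averaging by sampling}
For a $q$-component alloy, replace the average in Eq.~(\ref{g}) by one over
$N_s$ independent configurations and their symmetry images. Subtract from
the functions $\phi_n(V_\av)$ their sample means, and multiply them by the
inverse square root of their sample covariance matrix. The sample must be
large enough for this inverse to exist. On functions of the sample,
$H^c_\k$ is still self-adjoint, $T^c_\k\ket=\epsilon_\k\ket$, and the
one-mark states are still orthonormal and orthogonal to $\ket$. The only
changes are that $F$ acquires the real sample mean of $V$, and $s^2$
becomes the sample variance. Hence {\em causality, uniqueness, symmetry and
smoothness hold exactly for each such sample}.

Statistical errors are not amplified as $L$ grows. Suppose the sampled
$\tilde g$ is within $\varepsilon$ of $g$ in norm for all $\k$. With
${\cal G}=(g^{-1}-D)^{-1}$,
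\begin{equation}
\tilde{\cal G}-{\cal G}=(1+\tilde{\cal G}D)(\tilde g-g)(1+D{\cal G}).
\end{equation}
Here $\|{\cal G}\|,\|\tilde{\cal G}\|\le1/\eta$ and
$\|D\|\le W+W^2/\eta$, and also $1/|G'|\le|z|+B+v^2/\eta$. So $F$ changes
by $O(\varepsilon)$, and by Eq.~(\ref{ratio}) so does $\Sigma_L$, uniformly
in $L$. The $O(N_c^2)$ quantities being averaged are bounded, and $g$ is
Lipschitz in $\k$. At fixed $z$ and $P$, Hoeffding's inequality then shows
that $N_s=O(N_c^2\varepsilon^{-2}\ln(N_c/\varepsilon))$ samples suffice
with high probability. Each costs $O(N_c^3)$ operations per momentum.

\section{Results}
\label{results}

\subsection{Exponential Convergence}
\label{conv}

From here on $\Sigma$ and $G$ denote the exact functions. Write
$z=B\cosh(\kappa+i\theta)$ with $\kappa>0$, so that
$\sinh\kappa\ge\eta/B$. Our main result is that {\em in any dimension, for
any bounded $P$, and for all odd $L$, all $\k$ and all $\eta>0$,}
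\begin{equation}
|\Sigma_L-\Sigma|\le
\frac{6\,s^4\,(2L+3+2/\kappa)^3}{|z^2-B^2|^{3/2}}\;e^{-\kappa(L+1)} .
\label{main}
\end{equation}
{\em Moreover, the moments $M_0,\dots,M_{L+4}$ of the spectral function are
exact at every $\k$.}

The error in $G_L$ is at most $\eta^{-2}$ times the bound (\ref{main}). The
factor $s^4$ shows that the ESA is exact through third order in the
potential, and through first order in the concentration of a dilute alloy,
at every $L$. For comparison, a bare supercell has an error of order $s^2$,
from scattering off one site and its periodic images.

It suffices to prove these statements for $\Sigma'=F[\Sigma_{\rm in}]$,
where $\Sigma_{\rm in}$ has a realization, since they then pass to the
limit of the iteration. We compare the exact realization of
Sec.~\ref{formalism} with the realization of $\Sigma'$ built in
Sec.~\ref{char}.

\paragraph*{Counting scatterings}
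In the exact realization let $\X_1$ be the one-mark states. In both, let
$\X_2$ be the complement of $\ket$ and $\X_1$, and split $A$ into the
corresponding blocks. The vector $u=\hat V\ket$ lies in $\X_1$ and has norm
$s$. With ${\cal R}=(z-A_{11})^{-1}$, the self energy is
\begin{equation}
\langle u|{\cal R}|u\rangle+
\langle u|{\cal R}A_{12}\,[(z-A)^{-1}]_{22}\,A_{21}{\cal R}|u\rangle .
\label{split}
\end{equation}
Up to phases which leave $u$ fixed, and apart from the separate cube,
$A_{11}$ is in both cases the operator
$h\otimes1+|0\rangle\langle0|\otimes QVQ$ on
$\ell^2({\mathbb Z}^d)\otimes\hh$. The first term is therefore the same for
$\Sigma$ and $\Sigma'$.

The block $A_{21}$ comes only from $\hat V$. It sends $f(V_\av)$ to
$V_0f(V_\av)$ for $\av\ne0$, and $\ket$ to $\hat V\ket$ on each host site.
The images from different sites are orthogonal, so $\|A_{21}\|\le s$. Since
$\|A\|\le B$,
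\begin{equation}
|\Sigma'-\Sigma|\le2s^4/\rho^3,\qquad \rho={\rm dist}(z,[-B,B]).
\label{apriori}
\end{equation}

\paragraph*{Counting hops}
We claim that {\em any product of the operators $\hat V$, $Q$ and $K_\k$
with at most $L$ factors $K_\k$ has the same expectation in $\ket$ in both
realizations}.

Give a sector $S$ the depth $\max_{\av\in S}|\av|_\infty$. Give $\ket$
depth $0$ and all host states depth $R+1$. Then $\hat V$ and $Q$ preserve
the depth, and a hop changes it by at most one. Reaching depth $R+1$ and
returning takes $2R+2=L+1$ hops. We may therefore restrict all factors to
depth at most $R$. In both realizations this subspace consists of the
functions of the potentials in $\Lambda$.

On this subspace the two sets of operators differ only by the hops of
$T^c_\k$ in which there are at least two marks and one of them wraps
around. Such a hop leads from depth $R$ to depth $R$, so it needs $R$ hops
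before it and $R$ after it. It can occur only once, as the middle one of
$2R+1$ hops. Let its direction be $\e$. The wrapping mark was created at
the origin and has reached $\av\cdot\e=R$, so all earlier hops are along
$\e$. It must return to the origin from $\av\cdot\e=-R$, so all later hops
are along $\e$ as well. A second mark therefore lies at $j\e$, with
$0\le j<R$, just before the middle hop. It then moves steadily away from
the origin and can never be removed. The term vanishes, which proves the
claim.

\paragraph*{Combining the two counts}
Expand Eq.~(\ref{sigma}) in $1/z$. A product with $n$ factors $\hat V$ or
$K_\k$ in total carries $z^{1-n}$. By Eq.~(\ref{split}) and the claim, only
products with at least four factors $\hat V$ and at least $L+1$ hops
contribute to $\Sigma'-\Sigma$. Thus $\Sigma'-\Sigma=O(z^{-L-4})$. The
Green functions then differ by $O(z^{-L-6})$, which gives the statement
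about moments.

The variable $\xi=e^{-\kappa-i\theta}$ maps the exterior of $[-B,B]$,
including infinity, onto the unit disc. The function
$f=(z^2-B^2)^{3/2}(\Sigma'-\Sigma)$ is analytic there and vanishes at
$\xi=0$ to order at least $L+1$. The identity
\begin{equation}
\frac{\sqrt{z^2-B^2}}{z-B\cos\alpha}=1+2\sum_{j\ge1}\xi^j\cos j\alpha
\end{equation}
gives $|z^2-B^2|^{1/2}/\rho\le\coth(\kappa/2)\le1+2/\kappa$. By
Eq.~(\ref{apriori}), $|f|\le2s^4(1+2/\kappa_0)^3$ on any circle
$|\xi|=e^{-\kappa_0}$. The maximum principle for $f/\xi^{L+1}$ now yields,
for $\kappa\ge\kappa_0$,
\begin{equation}
|f|\le2s^4(1+2/\kappa_0)^3e^{-(\kappa-\kappa_0)(L+1)} .
\end{equation}
Choosing $1/\kappa_0=L+1+1/\kappa$ and using $2e<6$ proves
Eq.~(\ref{main}).

\paragraph*{Discretization}
The exponent survives in a fully finite calculation. A uniform mesh of
$n^d$ momenta, with $n\ge L+2$, makes the host a periodic lattice of side
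$n$. This affects neither Eq.~(\ref{real}) nor the count of hops. A
continuous $P$ may be replaced by its Gauss rule with $q=R+2$ nodes, which
keeps its moments through order $L+2$. The error in the self energy is then
$O(z^{-L-2})$ and at most $2s^2/\rho$. The same maximum principle bounds it
by $6s^2(2L+3+2/\kappa)|z^2-B^2|^{-1/2}e^{-\kappa(L+1)}$.

\subsection{Real Frequencies}

Equation (\ref{main}) gives no information as $\eta\to0$ inside the band.
For strong disorder we can say more. Suppose that on
$[E-2\delta,E+2\delta]$ the distribution $P$ has a density which extends
analytically to the closed disc with this diameter. Let $\tilde P$ be the
complex measure obtained by moving this interval to the lower semicircle.
Let $C\ge1$ be its total variation, and $W_0=\delta/(24C^2)$.

{\em If $W<W_0$, then $G_L$ and $G$ continue analytically to
$|z-E|<\delta$, and there}
\begin{equation}
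|G_L(\k,z)-G(\k,z)|\le\frac{12C}{\delta}\left(\frac{W}{W_0}\right)^{L+1}.
\label{realaxis}
\end{equation}
Spectral functions and the density of states then converge exponentially
without any broadening. For the uniform distribution on $[-v,v]$ we may
take $2\delta=v-|E|$, which gives $C\le\pi/2$ and $W_0>(v-|E|)/120$. The
proof is in the Appendix.

\subsection{The $1/L^2$ Barrier for the DCA}

Consider the DCA and the molecular CPA on a cube of side $L\ge3$. Their
cluster hopping $h^c$ is periodic with amplitude
$\bar t=t(L/\pi)\sin(\pi/L)$ in the DCA, and open with amplitude $t$ in the
molecular CPA. The $1/L^2$ scaling of the DCA is known \cite{rates}. We
turn it into a lower bound and extend the bound to causal interpolations.

\paragraph*{High-frequency expansion}
The exact and the cluster self energies are given by the same skeleton
graphs, with cumulants of $P$ as vertices, evaluated with their respective
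propagators. We use these as series in $1/z$. Diagonal propagators are
$O(z^{-1})$, and off-diagonal ones are $h^c_{\x\y}z^{-2}+O(z^{-3})$.

In a graph with more than one site, group consecutive scatterings from the
same site into runs. Each site must occur in at least two runs. Otherwise
the graph is reducible or has a self-energy insertion. The only pattern
with fewer than five runs is therefore $\x\y\x\y$, and five or more runs
give $O(z^{-8})$. Thus
\begin{align}
\Sigma^c_{\x\x}&=\Sigma_1(G^c_{\x\x})+O(z^{-8}),\label{diag}\\
\Sigma^c_{\x\y}&=s^4(h^c_{\x\y})^3z^{-6}+O(z^{-7}),\quad\x\ne\y,
\label{offdiag}
\end{align}
where the power series $\Sigma_1$ sums the single-site graphs. The same
equations hold for the exact theory, with $h$ in place of $h^c$.

Let $\sigma$ be the exact $\Sigma_{\x\x}$, and suppose that
$\Sigma^c_{\x\x}-\sigma=O(z^{-j})$ for all $\x$. The resolvent identity on
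the lattice and Eq.~(\ref{offdiag}) give
$G^c_{\x\x}-G_{\x\x}=O(z^{-j-2})+O(z^{-9})$. Inserting this in
Eq.~(\ref{diag}) and iterating, we find
\begin{equation}
\Sigma^c_{\x\x}=\sigma+O(z^{-8}).
\label{diag2}
\end{equation}

For the DCA, the non-local part of the error in $\Sigma(\k)$ is
$s^4(\bar t^2\bar\epsilon_\k-t^2\epsilon_\k)z^{-6}+O(z^{-7})$, where
$\bar\epsilon_\k$ is the cell average of $\epsilon_\k$. This part has zero
mean over the zone. We multiply by the two Green functions, whose product
is $z^{-2}+2\epsilon_\k z^{-3}+\cdots$, and average over $\k$. The
coefficient of $z^{-9}$ is the error in the eighth moment of the density of
states,
\begin{equation}
M_8^{\rm DCA}-M_8=-4ds^4(t^4-\bar t^4)\simeq-\frac{8\pi^2ds^4t^4}{3L^2}.
\label{M8}
\end{equation}
In the ESA this moment is exact for all $L\ge5$.

\paragraph*{Causal interpolations}
Suppose the lattice self energy at $\k=0$ is estimated as
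$\Phi(z;\Sigma^c(z))$. We assume only that $\Phi$ is analytic in the matrix
$X$ for $\im X<0$, that $\im\Phi\le0$ there, and that it returns a local
self energy unchanged, $\Phi(z;\sigma1)=\sigma$. For the DCA it need only
be defined on matrices diagonal in the cluster momenta. This class contains
the periodizations with positive weights of the self energy, the cumulant
\cite{stanescu} and the Green function. We show that {\em every such
estimate satisfies}
\begin{equation}
\liminf_{y\to\infty}y^6|\Phi-\Sigma(0,iy)|\ge2ds^4t^3(1-\gamma_L).
\label{nogo}
\end{equation}
Here $\gamma_L=(\bar t/t)^3$ for the DCA and $\gamma_L=\cos[\pi/(L+1)]$ for
the molecular CPA. In both cases $1-\gamma_L\simeq\pi^2/2L^2$. This is a
nonlinear counterpart of Korovkin's bound for positive linear operators
\cite{korovkin}.

Put $z=iy$ and $Z=\Sigma^c-\sigma1$. The matrix with entries
$(h^c_{\x\y})^3$ has norm $2dt^3\gamma_L$. By Eqs.~(\ref{offdiag}) and
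(\ref{diag2}), $\|Z\|=2ds^4t^3\gamma_Ly^{-6}+O(y^{-7})$, which is much
smaller than $\beta=|\im\sigma|\simeq s^2/y$. The map
$X\mapsto(X-\sigma)(X-\sigma^*)^{-1}$ sends the domain $\im X<0$ onto the
unit ball of matrices. Applied to both argument and value, it turns $\Phi$
into an analytic function on the ball which is bounded by one and vanishes
at the origin. The Schwarz lemma, on the complex line through the image of
$\Sigma^c$, gives
\begin{equation}
\frac{|\Phi-\sigma|}{2\beta+|\Phi-\sigma|}\le\frac{\|Z\|}{2\beta-\|Z\|}.
\end{equation}
Hence $|\Phi-\sigma|\le\|Z\|/(1-\|Z\|/\beta)$. The exact theory has
$|\Sigma(0,iy)-\sigma|=2ds^4t^3y^{-6}+O(y^{-7})$, and Eq.~(\ref{nogo})
follows from the triangle inequality.

Coefficients of $1/z$ are contour integrals. For spectra confined to a
fixed interval, Eqs.~(\ref{M8}) and (\ref{nogo}) therefore force a maximum
error of at least ${\rm const}/L^2$ on any fixed circle around that
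interval. The ESA escapes the bound because it alters no hopping amplitude
and does not interpolate a cluster self energy. The bound does not cover
interpolations which couple different frequencies \cite{pelz}.

\section{Conclusion}

The ESA meets the requirements for a cluster extension of the CPA which the
DCA meets. It replaces the $1/L^2$ error by an exponentially small one, and
the stepped self energy by a smooth one, at a cost polynomial in $N_c$. Its
solution is unique, stays causal under sampling, and has no states outside
the true spectrum.

Some questions remain open. Pointwise convergence on the real axis is
proved here only for strong disorder with an analytic density. Unlike the
DCA, the ESA makes a finite-size error in nested non-crossing graphs,
starting at order $s^4$. Equation (\ref{main}) bounds this error, but it
does not imply that the ESA is the more accurate method for clusters
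smaller than the mean free path. That comparison needs numerical work,
which we have not done. We have not treated interactions, two-particle
properties or localization.

\appendix
\section{Convergence on the Real Axis}

We combine the count of hops with the contour deformation of
Constantinescu, Fr\"ohlich and Spencer \cite{cfs}. Let ${\cal U}$ be the
union of the disc $|z-E|<\delta$ and the half strip
$|{\rm Re}\,z-E|<\delta$, $\eta>0$. It is connected and lies at distance at
least $\delta$ from the support $\Gamma$ of $\tilde P$. Let $t$ be complex
with $2d|t|\le W_0$, and take all averages with $\tilde P$, which has total
mass one.

For functions of $\k$ and of potentials in $\Gamma$, define
\begin{equation}
\|f\|=\inf\sum_{\x,S}(2C)^{|S|}\sup|f_{\x,S}| .
\end{equation}
The infimum is over all decompositions $f=\sum e^{i\k\cdot\x}f_{\x,S}$ in
which $f_{\x,S}$ depends only on the potentials in $S$. Shifts and
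averaging do not increase this norm. For a function of $\k$ alone it is the
sum of the moduli of the Fourier coefficients. It follows that
$\|K^c_\k\|\le2W_0$, and that multiplication by $\ell=1/(z-V_0)$ has norm
at most $2C/\delta$ for $z\in{\cal U}$.

The operator $D_\k$ sends $f$ to $\sum(D_\k)_{\av'\av}f_\av(V_{\av'})$,
where $f_\av$ is the average of $f$ at fixed $V_\av$ minus its full
average. For one term $f_{\x,S}$, this vanishes unless $\av\in S$, and is
bounded by $2C^{|S|}\sup|f_{\x,S}|$. Since $2|S|\le2^{|S|}$,
\begin{equation}
\|D_\k\|\le2C(W_0+\|\Delta\|_1),
\end{equation}
where $\|\Delta\|_1$ is the largest absolute column sum.

We show by induction that every iterate has $\|m\|\le4C/\delta$ and is
analytic in $z$ and $t$. This holds in the atomic limit. If it holds for
$m$, then $W_0\|m\|\le1/6$. Thus $\Delta$, which is a block of
$b[1-m(h-b)]^{-1}mb$, has $\|\Delta\|_1\le W_0$. Therefore
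$\|K^c_\k+D_\k\|\le6CW_0=\delta/4C$. The next iterate is
\begin{equation}
m'=\sum_{n\ge0}\left\langle\ell\,[(K^c_\k+D_\k)\,\ell\,]^n\,1\right\rangle .
\label{series}
\end{equation}
Its $n$th term has norm at most $2^{-n}\,2C/\delta$, which completes the
induction.

For real $t$ and large $\eta$, the integrands in Eq.~(\ref{series}) are
rational in the potentials, with poles only at $V_\av=z$. By Cauchy's
theorem, $\tilde P$ and $P$ then give the same series. So
Eq.~(\ref{series}) is the analytic continuation of the physical iterate.
The same series on the whole lattice, with $D_\k=0$, continues the exact
$m$ of Eq.~(\ref{locator}) and obeys the same bound.

In our realizations $K_\k$ is proportional to $t$ and $\hat V$ does not
depend on $t$. By the count of hops in Sec.~\ref{conv}, the Taylor
coefficients of $m'$ and of the exact $m$ agree through $t^L$ for large
$\eta$. By analyticity they agree throughout ${\cal U}$. The Schwarz lemma
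in $t$ gives
\begin{equation}
|m'-m|\le(8C/\delta)(W/W_0)^{L+1}.
\end{equation}
For real $t$ the iterates are uniformly bounded on ${\cal U}$ and converge
in the upper half plane, so Vitali's theorem extends this bound to their
limit. Finally, $G=m/(1-\epsilon_\k m)$ with $|\epsilon_\k m|\le1/6$. The
Green functions thus differ by at most $36/25$ times as much, which gives
Eq.~(\ref{realaxis}).

\end{document}
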